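\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dt}{\mathrm{d}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Cusp and oscillating singularities of L\'evy processes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
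We give a short, self-contained proof of Balan\c{c}a's theorem on the 2-microlocal structure of L\'evy processes. The theorem states that the cusp singularities carry the whole multifractal spectrum, while the oscillating singularities of exponent $h$ have dimension at most $2\beta h-1$, where $\beta$ is the Blumenthal--Getoor exponent. Our proof tests the path against a single wavelet and uses the Mecke formula to count the jumps that this wavelet fails to detect. A Brownian component is allowed, the only assumption is $\beta>0$, and Jaffard's spectrum is derived along the way.
\end{abstract}

\section{Introduction}

The local regularity of a L\'evy process at a given time depends on how well that time is approximated by jump times. Jaffard \cite{Jaffard99} turned this observation into a computation of the multifractal spectrum, under a mild condition on the L\'evy measure. His result has been refined to general Hausdorff measures by Durand \cite{Durand}, and extended to L\'evy fields \cite{DJ} and to Markov processes with jumps \cite{BFJS,Yang}. These works concern the following exponent.

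\begin{definition}[Pointwise exponent]\label{def:pointwise}
Let $f:\R\to\R^d$ and $t\in\R$. The \emph{pointwise H\"older exponent} $\alpha_{f,t}$ is the supremum of the $\alpha>0$ for which some polynomial $P$ of degree less than $\alpha$ satisfies $\norm{f(u)-P(u)}=O(|u-t|^\alpha)$ near $t$. Here and below, $\sup\emptyset=0$.
\end{definition}

This exponent does not tell a cusp $|u-t|^h$ from a chirp $|u-t|^h\sin(1/|u-t|)$, although the second gains more regularity under integration. The 2-microlocal spaces of Bony \cite{Bony} record the difference. As in \cite{Balanca}, we work with their time-domain description \cite{KLV,SLV}. We write $I^kf$ for a $k$-fold primitive of $f$ if $k\geq1$, and for its derivative of order $-k$ if $k\leq0$.

\begin{definition}[2-microlocal frontier]\label{def:2ml}
Let $s'\in\R$ and $\sigma\in\R\setminus\Z$ with $\sigma-s'\notin\N$, and let $k$ be the integer such that $\sigma+k\in(0,1)$. We write $f\in C^{\sigma,s'}_t$ if, for some polynomial $P$, the function $G=I^kf-P$ satisfies
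\begin{equation}\label{eq:2ml}
  \norm{G(u)-G(v)}\leq C\,|u-v|^{\sigma+k}\bigl(|u-t|+|v-t|\bigr)^{-s'}
\end{equation}
for all $u\neq v$ in a neighbourhood of $t$. The \emph{2-microlocal frontier} of $f$ at $t$ is the function $\sigma_{f,t}(s')=\sup\{\sigma: f\in C^{\sigma,s'}_t\}$.
\end{definition}

Balan\c{c}a \cite{Balanca} removed Jaffard's condition and described the frontier of a L\'evy process at all times simultaneously. The purpose of this paper is to give a simpler proof of his main theorem.

\subsection{Statement of the main result}

Let $X$ be an $\R^d$-valued L\'evy process with generating triplet $(a,Q,\pi)$, for the truncation function $\indi_{\{\norm{x}\leq1\}}$. We index $X$ by $\R$, so that every time has two-sided neighbourhoods. Restricting to $(0,\infty)$ gives the one-sided statement. The exponents of Blumenthal and Getoor \cite{BG} are
\[
  \beta=\inf\Bigl\{\gamma\geq0:\int(1\wedge\norm{x}^\gamma)\,\pi(\dt x)<\infty\Bigr\},
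  \qquad
  \beta'=\begin{cases}\beta&\text{if }Q=0,\\ 2&\text{if }Q\neq0,\end{cases}
\]
so that $\beta\leq\beta'\leq2$. For $h\in[0,\infty]$, the set $E_h=\{t:\alpha_{X,t}=h\}$ splits into \emph{cusp} and \emph{oscillating} singularities:
\[
  \widetilde E_h=\bigl\{t\in E_h:\ \sigma_{X,t}(s')=(h+s')\wedge0\text{ for all }s'\in\R\bigr\},
  \qquad \widehat E_h=E_h\setminus\widetilde E_h .
\]
We denote Hausdorff dimension by $\dimH$, with $\dimH\emptyset=-\infty$.

\begin{theorem}[Balan\c{c}a {\cite[Theorem 1]{Balanca}}]\label{th:main}
Assume that $\beta>0$. With probability one, for every nonempty open set $V\subset\R$ and every $h\in[0,\infty]$,
\begin{equation}\label{eq:cusp}
  \dimH(\widetilde E_h\cap V)=
  \begin{cases}
    \beta h&\text{if }h<1/\beta',\\
    1&\text{if }h=1/\beta',\\
    -\infty&\text{if }h>1/\beta',
  \end{cases}
\end{equation}
and
\begin{equation}\label{eq:osc}
  \dimH(\widehat E_h\cap V)\leq
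  \begin{cases}
    2\beta h-1&\text{if }1/(2\beta)<h<1/\beta',\\
    -\infty&\text{otherwise.}
  \end{cases}
\end{equation}
Moreover, every $t\in\widehat E_h$ satisfies
\begin{equation}\label{eq:frontier}
  \forall s'\in\R;\quad
  \sigma_{X,t}(s')\leq\frac{h+s'}{2\beta h}\wedge\Bigl(\frac1{\beta'}+s'\Bigr)\wedge0 .
\end{equation}
\end{theorem}

The proof in \cite{Balanca} locates jumps that are isolated from all jumps of comparable size, bounds the rest of the path around them, and carries a lower bound through successive primitives. It does so in three regimes, with separate cases for $\beta<1$ and $\beta\geq1$, a count of double-jump configurations, and a further argument for the Brownian component. The dimension of $E_h$ is taken from \cite{Jaffard99}. Xu \cite{Xu} follows a similar scheme for Boltzmann processes.

We neither isolate jumps nor count pairs of them. One large wavelet coefficient near $t$ is enough to bound the frontier by a straight line (Lemma~\ref{lem:det}). We therefore call a jump \emph{masked} when the coefficient centred on it is less than half its size. By the Mecke formula, counting masked jumps reduces to a tail estimate for a single coefficient (Lemma~\ref{lem:masked}). This one count gives the threshold $1/(2\beta)$, the dimension $2\beta h-1$ and the slope $1/(2\beta h)$. The remaining bound $1/\beta'+s'$ holds because, along suitable scales, a coefficient is large with probability bounded below, and disjoint windows are independent (Lemma~\ref{lem:uniform}).

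Several ingredients come from earlier work. The comparison of the pointwise exponent with the rate of approximation by jumps (Proposition~\ref{prop:pointwise} and Lemma~\ref{lem:cover}) is due to Jaffard \cite{Jaffard99}, and in full generality to Balan\c{c}a \cite{Balanca}. The idea that an oscillating singularity requires a jump to be cancelled by its neighbours is also Balan\c{c}a's, as is the use of a sparse sequence of scales for the uniform bound. Lemma~\ref{lem:osc} combines Pruitt's inequality \cite{Pruitt} with the classical exit-time argument for processes with bounded jumps \cite[Theorem I.34]{Protter}. Lemma~\ref{lem:cantor} is a standard Cantor construction \cite[Chapter 4]{Falconer}, and Lemma~\ref{lem:det}(ii) is the easy half of the wavelet characterisation of 2-microlocal spaces \cite{Jaffard91,JM}. All of these statements are proved below.

\section{L\'evy processes}

Throughout, $\beta>0$. We abbreviate $\alpha_t=\alpha_{X,t}$ and $\sigma_t=\sigma_{X,t}$, and $C$ denotes a constant that may change from line to line. Adding a linear function to $X$ changes neither $\alpha_t$ nor $\sigma_t$, so we assume that $a=\int_{\norm{x}\leq1}x\,\pi(\dt x)$ when $\beta<1$. The tail $\Pi(\rho)=\pi(\{\norm{x}>\rho\})$ satisfies
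\begin{equation}\label{eq:tail}
  \Pi(\rho)\leq C_\gamma\,\rho^{-\gamma}\qquad\text{for }\gamma>\beta\text{ and }0<\rho\leq1 .
\end{equation}

Let $S$ be the countable set of jump times. By the L\'evy--It\^o decomposition \cite[Theorem 19.2]{Sato}, the points $(s,\Delta X_s)$, $s\in S$, form a Poisson measure $J$ with intensity $\dt s\,\pi(\dt x)$, independent of the Brownian component. The Mecke formula \cite[Theorem 4.1]{LP} states that, for every measurable $F\geq0$,
\begin{equation}\label{eq:mecke}
  \EE\sum_{s\in S}F(s,\Delta X_s,J)=\iint\EE\,F\bigl(s,x,J+\delta_{(s,x)}\bigr)\,\dt s\,\pi(\dt x).
\end{equation}
By conditioning, $F$ may also depend on the Brownian component. Adding the atom $(s,x)$ to $J$ adds $x\indi_{[s,\infty)}$ to the path, up to a constant.

\subsection{Pointwise exponent}

We first show that a large increment requires a large jump.

\begin{lemma}\label{lem:osc}
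Let $0<p<1/\beta'$. There exists $K$ such that, for all small $r$,
\[
  \PP\Bigl(\sup_{0\leq u\leq r}\norm{X_u}>Kr^p\ \text{ and }\ \sup_{0<u\leq r}\norm{\Delta X_u}\leq r^p\Bigr)\leq r^2 .
\]
\end{lemma}

\begin{proof}
Fix $\gamma\in(\beta',1/p)$ and put $\rho=r^p$. Removing from $X$ its jumps larger than $\rho$ leaves $M_u+ua_\rho$, where $M$ is a centred martingale and
\[
  a_\rho=a-\int_{\rho<\norm{x}\leq1}x\,\pi(\dt x),\qquad
  \EE\norm{M_r}^2=r\Bigl(\operatorname{tr}Q+\int_{\norm{x}\leq\rho}\norm{x}^2\,\pi(\dt x)\Bigr).
\]
We have $\EE\norm{M_r}^2\leq Cr\rho^{2-\gamma}$. This is clear if $\gamma\geq2$. Otherwise $Q=0$, and $\norm{x}^2\leq\rho^{2-\gamma}\norm{x}^\gamma$ in the integral. Similarly $\norm{a_\rho}\leq C\rho^{1-\gamma}$, by the inequality $\norm{x}\leq\rho^{1-\gamma}\norm{x}^\gamma$. It holds on $\{\norm{x}>\rho\}$ if $\gamma\geq1$, and on $\{\norm{x}\leq\rho\}$ if $\gamma<1$, in which case $a_\rho=\int_{\norm{x}\leq\rho}x\,\pi(\dt x)$.

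Since $r\rho^{-\gamma}=r^{1-p\gamma}\to0$, we get $r\norm{a_\rho}\leq\rho/2$ for small $r$. Doob's inequality and \eqref{eq:tail} then give
\[
  \PP\Bigl(\sup_{0\leq u\leq r}\norm{X_u}\geq\rho\Bigr)\leq r\Pi(\rho)+4\rho^{-2}\,\EE\norm{M_r}^2\leq Cr^{1-p\gamma}.
\]

Let $\tau_0=0$ and $\tau_{i+1}=\inf\{u>\tau_i:\norm{X_u-X_{\tau_i}}>\rho\}$. If $\tau_k>r$ and no jump in $(0,r]$ exceeds $\rho$, then $\norm{X_u}\leq2k\rho$ on $[0,r]$. By the strong Markov property,
\[
  \PP(\tau_k\leq r)\leq\PP(\tau_1\leq r)^k\leq(Cr^{1-p\gamma})^k.
\]
It remains to choose $k>2/(1-p\gamma)$ and $K=2k$.
\end{proof}

For $Z\subset S$, we measure the approximation of $t$ by the jumps in $Z$ through
\[
  \eta_Z(t)=\sup\bigl\{h>0:\ \norm{\Delta X_s}\leq|s-t|^h\text{ for all }s\in Z\text{ in some neighbourhood of }t\bigr\},
\]
and we write $\eta=\eta_S$. Note that $\eta_Z=0$ on $Z$. If $Z$ is locally finite, then $\eta_Z=\infty$ off $Z$.

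\begin{proposition}\label{prop:pointwise}
With probability one, $\eta(t)\wedge(1/\beta')\leq\alpha_t\leq\eta(t)$ for all $t$. In particular, $E_h=\{\eta=h\}$ for every $h<1/\beta'$.
\end{proposition}

\begin{proof}
If $\norm{X_u-P(u)}\leq C|u-t|^h$ near $t$, then $\norm{\Delta X_s}\leq2C|s-t|^h$ near $t$, so $\eta(t)\geq h$. This is the upper bound.

Fix a rational $p\in(0,1/\beta')$ and consider the intervals $[i2^{-j},(i+2)2^{-j}]$, of length $r=2^{1-j}$. A bounded set meets $O(1/r)$ of them. By Lemma~\ref{lem:osc} and the Borel--Cantelli lemma, almost surely, for $j$ large, $X$ oscillates by at most $2Kr^p$ on each of these that contains no jump larger than $r^p$.

Suppose that $\eta(t)>p$ and $2^{-j-1}<|u-t|\leq2^{-j}$ with $j$ large. One of the intervals contains both $t$ and $u$, and its jumps satisfy $\norm{\Delta X_s}\leq|s-t|^p\leq r^p$. Hence $\norm{X_u-X_t}\leq2Kr^p\leq C|u-t|^p$, and $\alpha_t\geq p$.
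\end{proof}

Both upper bounds on dimensions come from the following covering argument.

\begin{lemma}\label{lem:cover}
Let $Z\subset S$ and $\theta>0$. If $\sum_{s\in Z\cap[-T,T]}\norm{\Delta X_s}^\theta<\infty$ for every $T$, then $\dimH\{\eta_Z\leq h\}\leq\theta h$ for every $h\in[0,\infty)$.
\end{lemma}

\begin{proof}
Let $h'>h$. A point $t\in(-T,T)\setminus Z$ with $\eta_Z(t)\leq h$ lies in infinitely many of the intervals with centre $s\in Z\cap[-T,T]$ and radius $\norm{\Delta X_s}^{1/h'}$. The lengths of these intervals, raised to the power $\theta h'$, are summable. Such points therefore form a set of dimension at most $\theta h'$, and $Z$ is countable.
\end{proof}

For $\theta>\beta$, the hypothesis holds almost surely with $Z=S$, because the sum over the jumps of size at most $1$ has finite mean. Thus, with probability one,
\begin{equation}\label{eq:upper}
  \forall h\in[0,\infty);\quad\dimH\{\eta\leq h\}\leq\beta h .
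\end{equation}

For the lower bound we need scales at which jumps are abundant. By the definition of $\beta$, the estimate \eqref{eq:tail} fails for every $\gamma<\beta$. Hence there is a sequence $\rho_n\to0$ with $\Pi(\rho_n)=\rho_n^{-\beta+o(1)}$. We set
\[
  r_n=1/\Pi(\rho_n)=\rho_n^{\beta+o(1)},\qquad
  k_n=\lceil\log^2r_n\rceil,\qquad
  \ell_n=4k_nr_n=r_n^{1+o(1)},
\]
and we assume that $r_n\leq2^{-n}$, by passing to a subsequence. The \emph{windows of generation $n$} are the intervals $(2ir_n,2(i+1)r_n)$, $i\in\Z$.

\begin{lemma}\label{lem:windows}
Let $c\in(0,1)$. Suppose that, for each $n$, the windows of generation $n$ are declared good independently, each with probability at least $c$. Then almost surely, for every $T$ and all large $n$, every subinterval of $[-T,T]$ of length $\ell_n$ contains a good window of generation $n$.
\end{lemma}

\begin{proof}
Such an interval contains $k_n$ consecutive windows. There are $O(1/r_n)$ such runs in $[-T,T]$, and each has no good window with probability at most $(1-c)^{k_n}=O(r_n^2)$. Since $\sum r_n<\infty$, the Borel--Cantelli lemma applies.
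\end{proof}

A window of generation $n$ contains a jump larger than $\rho_n$ with probability $1-e^{-2}$, so the lemma applies to this property. In particular, $S$ is almost surely dense.

\begin{lemma}\label{lem:cantor}
With probability one, for every $h\in(0,1/\beta)$ and every nonempty open set $V$, the set $\{\eta\leq h\}\cap V$ carries a probability measure $\mu$ that vanishes on all sets of dimension less than $\beta h$.
\end{lemma}

\begin{proof}
We fix a path for which the conclusion of Lemma~\ref{lem:windows} holds for the property just mentioned. Let $I_0\subset V$ be a compact interval of length $\delta_0\in(0,1)$. For $n\geq1$ put $\delta_n=\rho_n^{1/h}$, so that $\ell_n=\delta_n^{\beta h+o(1)}$ with $\beta h<1$. After passing to a sparse subsequence and renumbering, we may assume that
\[
  \delta_n<\ell_n\leq\delta_{n-1},\qquad\delta_{n-1}=\ell_n^{o(1)},
\]
and that every subinterval of $I_0$ of length $\ell_n$ contains a jump larger than $\rho_n$.

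We build nested closed intervals, starting from $I_0$ at level $0$. Inside each interval of level $n-1$, place $m_n=\lfloor\delta_{n-1}/\ell_n\rfloor\geq\delta_{n-1}/(2\ell_n)$ adjacent cells of length $\ell_n$. In each cell, keep one interval of length $\delta_n$ containing a jump larger than $\rho_n=\delta_n^h$. These are the intervals of level $n$. A point of the limit set is within $\delta_n$ of such a jump for every $n$, so it satisfies $\eta\leq h$.

Let $\mu$ be the law of the limit point of a uniformly chosen nested sequence. A given interval of level $n$ is chosen with probability
\[
  \mu_n=(m_1\cdots m_n)^{-1}\leq2\ell_n/\delta_{n-1}=\delta_n^{\beta h+o(1)}.
\]
Given $\theta\in(0,\beta h)$, we thus have $\mu_n\leq C\delta_n^\theta$ for all $n\geq0$, where $\mu_0=1$. An interval $U$ of length $\delta\in[\delta_n,\delta_{n-1})$ meets at most $\delta/\ell_n+2$ cells of level $n$. Since $\theta<1$,
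\[
  \mu(U)\leq\Bigl(\frac{\delta}{\ell_n}+2\Bigr)\mu_n
  \leq\frac{2\delta}{\delta_{n-1}}\,\mu_{n-1}+2\mu_n\leq4C\delta^\theta .
\]
Hence $\mu$ vanishes on every set of zero $\theta$-dimensional Hausdorff measure.
\end{proof}

\subsection{2-microlocal frontier}

Fix an integer $N>1/\beta'$ and a smooth function $\varphi$, compactly supported in $(-1,1)$, such that
\[
  \varphi=1\text{ on }[-\tfrac12,\tfrac12]
  \qquad\text{and}\qquad
  \int v^j\varphi(v)\,\dt v=0\quad\text{for }0\leq j<N.
\]
To obtain one, correct the moments of a bump function by a function supported in $(\frac12,1)$. Then $\varphi'$ is orthogonal to all polynomials of degree at most $N$. For $r>0$ and $b\in\R$, we define the wavelet coefficient
\[
  W(r,b)=-\int X_{b+rv}\,\varphi'(v)\,\dt v=\int\varphi\Bigl(\frac{u-b}{r}\Bigr)\,\dt X_u .
\]
The first expression gives the following three properties.
\begin{itemize}
\item[(W1)] $W(r,b)$ is a linear function of the increments of $X$ in $(b-r,b+r)$, its law does not depend on $b$, and $\norm{W(r,r)}\leq C\sup_{0\leq u\leq2r}\norm{X_u}$.
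\item[(W2)] If $|s-b|\leq r/2$, adding $x\indi_{[s,\infty)}$ to the path adds $x$ to $W(r,b)$.
\item[(W3)] $W(r,t)\to\Delta X_t$ as $r\to0$, for every $t$.
\end{itemize}

The next lemma is deterministic, and it is the only place where the 2-microlocal spaces are handled.

\begin{lemma}\label{lem:det}
For every c\`adl\`ag path with dense jumps and every $t\in\R$, the following hold.
\begin{itemize}
\item[(i)] $(\alpha_t+s')\wedge0\leq\sigma_t(s')\leq0$ for all $s'$.
\item[(ii)] Let $0<p<N$ and $0<q\leq1$. Suppose that, for arbitrarily small $r$, there exists $b$ with
\[
  |b-t|\leq r^q\qquad\text{and}\qquad\norm{W(r,b)}\geq r^p/2 .
\]
Then $\sigma_t(s')\leq p+qs'$ for all $s'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $X\in C^{\sigma,s'}_t$ with $\sigma>0$, then $X$ is continuous on a punctured neighbourhood of $t$, which is excluded.

For the lower bound, take $\alpha\in[0,\alpha_t)$, or $\alpha=0$ if $\alpha_t=0$. There is a polynomial $P$ with $\norm{X_u-P(u)}\leq C|u-t|^\alpha$ near $t$. Let $\sigma<(\alpha+s')\wedge0$ and $k\geq1$ be as in Definition~\ref{def:2ml}, and let $G$ be obtained by integrating $X-P$ from $t$, $k$ times. Then $\norm{G'(u)}\leq C|u-t|^{\alpha+k-1}$. With $R=|u-t|+|v-t|\in[|u-v|,1]$, we get
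\[
  \norm{G(u)-G(v)}\leq C|u-v|R^{\alpha+k-1}\leq C|u-v|^{\sigma+k}R^{\alpha-\sigma}\leq C|u-v|^{\sigma+k}R^{-s'}.
\]
Thus $X\in C^{\sigma,s'}_t$.

(ii) Suppose that $X\in C^{\sigma,s'}_t$ with $\sigma>p+qs'$. By (i), $\sigma<0$, so $s'<0$ and $k\geq1$. Write $X=G^{(k)}+P$ almost everywhere, where $G$ satisfies \eqref{eq:2ml} and $P$ is a polynomial. By Taylor's formula, $P$ contributes $O(r^N)$ to $W(r,b)$, uniformly for $b$ near $t$. We integrate the other term by parts $k$ times and use $\int\varphi^{(k+1)}=0$. For $|b-t|\leq r^q$ and $r$ small, this gives
\begin{align*}
  \norm{W(r,b)}
  &\leq r^{-k}\int\norm{G(b+rv)-G(b)}\,|\varphi^{(k+1)}(v)|\,\dt v+Cr^N\\
  &\leq Cr^{\sigma}(3r^q)^{-s'}+Cr^N=o(r^p),
\end{align*}
which contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:uniform}
With probability one, $\sigma_t(s')\leq1/\beta'+s'$ for all $t$ and $s'$.
\end{lemma}

\begin{proof}
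Write $W=W(r_n,b)$. We claim that $\PP(\norm{W}\geq y_n)\geq c$ for some $c>0$ and some sequence $y_n=r_n^{1/\beta'+o(1)}$.

If $Q=0$, take $y_n=\rho_n/2$. The number $\nu$ of jumps larger than $\rho_n$ in $[b-r_n/2,b+r_n/2]$ is Poisson with mean $1$. By (W2), $W$ is the sum of these jumps and of a variable $W'$ independent of them. We have $\norm{W}\geq y_n$ on both events
\[
  \{\norm{W'}\geq y_n,\ \nu=0\}\qquad\text{and}\qquad\{\norm{W'}<y_n,\ \nu=1\},
\]
and their probabilities add up to $1/e$.

If $Q\neq0$, take $y_n=r_n^{1/2}$. Then $W=W'+y_n\xi$, where the Brownian term $\xi$ is independent of $W'$ and centred Gaussian with covariance $Q\int\varphi^2$. Since $\xi$ is symmetric, $\PP(\norm{W}\geq y_n)\geq\frac12\PP(\norm{\xi}\geq1)>0$. This proves the claim.

Declare the window $(b-r_n,b+r_n)$ good if $\norm{W(r_n,b)}\geq y_n$. By (W1) and Lemma~\ref{lem:windows}, almost surely, for every $t$ and all large $n$, a good window has its centre within $\ell_n=r_n^{1+o(1)}$ of $t$. So Lemma~\ref{lem:det}(ii) applies for all $p\in(1/\beta',N)$ and $q\in(0,1)$. Let $p\to1/\beta'$ and $q\to1$.
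\end{proof}

\subsection{Oscillating singularities}

Let $0<p<1/\beta'$. We say that a jump time $s$ with $\norm{\Delta X_s}\leq1$ is \emph{$p$-masked} if
\[
  \norm{W(r,s)}<\tfrac12\norm{\Delta X_s}\qquad\text{at the scale }r=\norm{\Delta X_s}^{1/p}.
\]
We denote by $Z_p$ the set of $p$-masked jump times. The following estimate is the core of the proof.

\begin{lemma}\label{lem:masked}
For every real $\theta>2\beta-1/p$ and every $T>0$,
\[
  \EE\sum_{s\in Z_p\cap[-T,T]}\norm{\Delta X_s}^\theta<\infty .
\]
In particular (take $\theta=0$), $Z_p$ is almost surely locally finite if $p<1/(2\beta)$.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $p'\in(p,1/\beta')$ and $\gamma>\beta$ with $\gamma p'\leq(\beta+\eps)p$. Let $K$ be the constant of Lemma~\ref{lem:osc} for $p'$. For small $r$, (W1) shows that $\norm{W(r,r)}>r^p/2$ forces $\sup_{0\leq u\leq2r}\norm{X_u}>K(2r)^{p'}$. That lemma and \eqref{eq:tail} therefore give
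\[
  \PP\bigl(\norm{W(r,0)}>r^p/2\bigr)\leq2r\,\Pi\bigl((2r)^{p'}\bigr)+4r^2\leq Cr^{1-(\beta+\eps)p}.
\]
After enlarging $C$, the final bound holds for all $r\in(0,1]$. By the Mecke formula \eqref{eq:mecke}, (W1) and (W2), the expectation in the statement equals
\[
  2T\int_{\norm{x}\leq1}\norm{x}^\theta\;\PP\Bigl(\bigl\lVert x+W(\norm{x}^{1/p},0)\bigr\rVert<\tfrac12\norm{x}\Bigr)\,\pi(\dt x).
\]
The event in the integrand requires $\norm{W(r,0)}>r^p/2$ for $r=\norm{x}^{1/p}$. So the expectation is at most
\[
  C\int_{\norm{x}\leq1}\norm{x}^{\theta+1/p-\beta-\eps}\,\pi(\dt x),
\]
which is finite when $\eps<\theta+1/p-2\beta$.
\end{proof}

For $0<h<1/\beta'$ and $0<q\leq1$, let
\[
  F_{h,q}=\bigl\{t\in E_h:\ \sigma_t(s')>q(h+s')\text{ for some }s'\in\R\bigr\}.
\]
By Lemma~\ref{lem:det}(i), $\widehat E_h=F_{h,1}$.

\begin{proposition}\label{prop:osc}
With probability one, $\widehat E_0=\emptyset$ and, for all $h\in(0,1/\beta')$ and $q\in(0,1]$,
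\[
  F_{h,q}=\emptyset\quad\text{if }2\beta h\leq1/q,
  \qquad\qquad
  \dimH F_{h,q}\leq2\beta h-1/q\quad\text{otherwise.}
\]
\end{proposition}

\begin{proof}
We work on the almost sure event where Proposition~\ref{prop:pointwise} holds, $S$ is dense, and the sums of Lemma~\ref{lem:masked} are finite for all rational $p$, $\theta$ and $T$. By monotonicity, they are then finite for all real $\theta>2\beta-1/p$. For $t\notin S$ and $h'\geq p$, we claim that
\begin{equation}\label{eq:key}
  \eta(t)<h'<\eta_{Z_p}(t)\quad\Longrightarrow\quad
  \sigma_t(s')\leq p+\frac{p}{h'}\,s'\quad\text{for all }s'.
\end{equation}
Indeed, $\eta(t)<h'$ provides jump times $s\to t$ with $\norm{\Delta X_s}>|s-t|^{h'}$. Their sizes tend to $0$ because the path is c\`adl\`ag. Since $h'<\eta_{Z_p}(t)$, they are eventually not $p$-masked. With $r=\norm{\Delta X_s}^{1/p}$, we thus have $|s-t|\leq r^{p/h'}$ and $\norm{W(r,s)}\geq r^p/2$, and Lemma~\ref{lem:det}(ii) gives \eqref{eq:key}.

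Let $t\in F_{h,q}$. Then $\eta(t)=h>0$, so $t\notin S$. For some $s'$ and some rational $p<qh$ close to $qh$, we have $\sigma_t(s')>p+(p/h)s'$. This forces $\eta_{Z_p}(t)\leq h$, since otherwise we could let $h'\downarrow h$ in \eqref{eq:key}. Hence
\[
  F_{h,q}\subset\bigcup_{p\in\Q\cap(0,qh)}\{\eta_{Z_p}\leq h\}\setminus S .
\]
Put $\theta=2\beta-1/(qh)$, which exceeds $2\beta-1/p$ for every $p$ in the union. If $\theta\leq0$, each $Z_p$ is locally finite and the union is empty. If $\theta>0$, Lemma~\ref{lem:cover} bounds its dimension by $\theta h=2\beta h-1/q$.

Finally, let $t\in E_0$, so that $\eta(t)=0$, and let $p>0$ be a small rational. If $t\notin S$, then $\eta_{Z_p}(t)=\infty$, and \eqref{eq:key} with $h'=p$ gives $\sigma_t(s')\leq p+s'$. If $t\in S$, the same bound follows from (W3) and Lemma~\ref{lem:det}(ii) with $b=t$ and $q=1$. Letting $p\to0$ and using Lemma~\ref{lem:det}(i), we obtain $\sigma_t(s')=s'\wedge0$.
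\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We fix a path for which all the preceding almost sure statements hold. By Lemmas~\ref{lem:det}(i) and~\ref{lem:uniform}, for all $t$ and $s'$,
\begin{equation}\label{eq:sandwich}
  (\alpha_t+s')\wedge0\leq\sigma_t(s')\leq(1/\beta'+s')\wedge0 .
\end{equation}
Hence $E_h=\emptyset$ for $h>1/\beta'$, and $\widehat E_{1/\beta'}=\emptyset$. Together with Proposition~\ref{prop:osc} for $q=1$, this proves \eqref{eq:osc}. If $\widehat E_h\neq\emptyset$, then $1/(2\beta)<h<1/\beta'$, and the same proposition shows that $F_{h,q}=\emptyset$ for $q=1/(2\beta h)$. With \eqref{eq:sandwich}, this proves \eqref{eq:frontier}.

It remains to prove \eqref{eq:cusp} for $h\leq1/\beta'$. The complement of $\widetilde E_{1/\beta'}=E_{1/\beta'}$ is $\{\eta<1/\beta'\}$. By \eqref{eq:upper}, this is a countable union of sets of dimension less than $1$, so it is Lebesgue-null. This settles the case $h=1/\beta'$.

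For $h<1/\beta'$, the upper bound follows from \eqref{eq:upper} and $E_h=\{\eta=h\}$. If $h=0$, the lower bound holds because $\widetilde E_0=E_0$ contains the dense set $S$. If $h>0$, the measure $\mu$ of Lemma~\ref{lem:cantor} is carried by
\[
  \{\eta\leq h\}\cap V\ \subset\ \{\eta<h\}\ \cup\ \widehat E_h\ \cup\ (\widetilde E_h\cap V).
\]
By \eqref{eq:upper}, $\{\eta<h\}$ is a countable union of sets of dimension less than $\beta h$. The set $\widehat E_h$ is empty or has dimension at most $2\beta h-1<\beta h$. Both are therefore $\mu$-null. So $\widetilde E_h\cap V$ is not $\mu$-null, and its dimension is at least $\beta h$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:osc} gives slightly more than the theorem. The oscillating exponent $\beta^o_{X,t}$ is defined by requiring that the left derivative of $\sigma_t$ at $-\alpha_t$ be $1/(1+\beta^o_{X,t})$. Taking $q=1/(1+\lambda)$, we find that almost surely, for all $h\in(0,1/\beta')$ and $\lambda\geq0$,
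\[
  \dimH\{t\in E_h:\beta^o_{X,t}>\lambda\}\leq2\beta h-1-\lambda,
\]
and that this set is empty when $\lambda\geq2\beta h-1$. The two extreme cases, $\lambda=0$ and $\lambda=2\beta h-1$, are contained in \cite[Corollary 1]{Balanca}.
\end{remark}

\end{document}
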